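\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\dt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
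\newcommand{\ft}{\widehat}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ren}{\mathrm{ren}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Law}{Law}

\title[Gibbs dynamics for subcritical beam equations]
{Invariant Gibbs dynamics for the nonlinear beam equations in the full subcritical regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the defocusing beam equation with an odd power $u^k$ on the $d$-dimensional torus, either in its Hamiltonian form or with damping and a space-time white noise. Its Gibbs measure is subcritical for the probabilistic scaling exactly when $k(d-4)\le d$, while the existing theory is confined to $d\le4$. We construct the Gibbs measure and global dynamics preserving it in all the remaining cases: the cubic equations on $\T^5$ and $\T^6$ and the quintic equation on $\T^5$. The last two have the same logarithmic mass divergence as the hyperbolic $\Phi^4_3$-model. Outside this range, the first Picard iterate does not converge. The main step is to show that the whole renormalized Picard series converges pathwise.
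\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the defocusing nonlinear beam equation on $\T^d=(\R/2\pi\Z)^d$:
\begin{equation}\label{NLB}
\dt^2u+\gamma\dt u+(1-\Delta)^2u+u^k=\sqrt{2\gamma}\,\xi .
\end{equation}
Here $u$ is real-valued, $k\ge3$ is odd, $\gamma\in\{0,1\}$, and $\xi=\dt W$ is a space-time white noise. We write $\vec u=(u,\dt u)$ and $\cH^\sigma=H^\sigma(\T^d)\times H^{\sigma-2}(\T^d)$. The equation is Hamiltonian for $\gamma=0$, and it is a canonical stochastic quantization equation for $\gamma=1$. In both cases it formally preserves the Gibbs measure
\begin{equation}\label{formal}
\text{``}\,\mathcal Z^{-1}\exp\Big(-\frac1{k+1}\int_{\T^d}u^{k+1}dx\Big)\,d\mu(u)\,d\mu_0(\dt u)\,\text{''},
\end{equation}
where $\mu$ is the centered Gaussian measure with covariance $(1-\Delta)^{-2}$ and $\mu_0$ is the white noise measure. Our goal is to construct this measure and the invariant dynamics for every pair $(d,k)$ allowed by scaling.

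For $d\le3$, the measure $\mu$ lives on continuous functions and no renormalization is needed; see Tolomeo \cite{T}. For $d=4$, the field is log-correlated. Chapouto, Li, and Liu \cite{CLL} showed that Wick ordering then suffices, and they proved almost sure global well-posedness and invariance for the damped equation with any odd $k$. Like the work of Gubinelli, Koch, and Oh \cite{GKO} on the two-dimensional wave equation, their argument writes the solution as a Gaussian field plus a smoother remainder. To our knowledge, no such result is available for $d\ge5$, where the regularity $2-\frac d2-$ of the field is negative by a fixed amount.

For wave equations, this regime has been reached in three dimensions. We mention the works of Gubinelli, Koch, and Oh \cite{GKO2} and of Oh, Okamoto, and Tolomeo \cite{OOT} on the quadratic equation, of Bringmann \cite{Br} on the Hartree equation, and of Liu, Tzvetkov, and Wang \cite{LTW} on fractional models. The result closest to ours is the invariance of the $\Phi^4_3$-measure under the cubic wave equation, due to Bringmann, Deng, Nahmod, and Yue \cite{BDNY}. Its proof combines a paracontrolled ansatz with random tensor estimates.

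Let us first identify the admissible pairs by the probabilistic scaling of Deng, Nahmod, and Yue \cite{DNY1,DNY2}. A given mode is forced by about $N^{(k-1)d-2}$ resonant $k$-tuples of frequencies of size $N$, and each contributes a variance $N^{-4k}$. Hence the problem is subcritical when $(k-1)d<4k+2$. As $k$ is odd, this is equivalent to
\begin{equation}\label{subcrit}
k(d-4)\le d .
\end{equation}
Apart from $d\le4$, the solutions of \eqref{subcrit} are
\begin{equation}\label{cases}
(d,k)\in\{(5,3),\ (5,5),\ (6,3)\}.
\end{equation}

We next describe the renormalization. For dyadic $N\ge1$, let $\pi_N$ be the projection onto the frequencies $\{|n|\le N\}$. With $\omega_n=1+|n|^2$, put
\[
a_N=\sum_{|n|\le N}\omega_n^{-2},\qquad
b_N=k!\sum_{\substack{n_1+\dots+n_k=0\\ |n_i|\le N}}\ \prod_{i=1}^k\omega_{n_i}^{-2}.
\]
Denoting the Hermite polynomials by $H_j(\,\cdot\,;a)$, we consider the truncated equation
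\begin{equation}\label{NLBN}
\begin{cases}
\dt^2u_N+\gamma\dt u_N+(1-\Delta)^2u_N+\pi_NH_k(u_N;a_N)+b_Nu_N=\sqrt{2\gamma}\,\pi_N\xi,\\
\vec u_N(0)=\pi_N(u_0,u_1).
\end{cases}
\end{equation}
This finite-dimensional system has a global solution $\vec u_N(t)=\Phi^N_t((u_0,u_1),W)$, which is continuous in the data and in the path $W$. For $(d,k)=(5,3)$, the constants $b_N$ converge. For $(5,5)$ and $(6,3)$, we have $b_N\sim\log N$. In these two cases, as for the $\Phi^4_3$-model, the $k$-th Wick power of the Gaussian field does not even exist as a distribution at a fixed time.

Our first result is local in time. Let $(Y,u_1)$ have law $\mu\otimes\mu_0$ and be independent of $W$. Let $Z$ be the element of the $k$-th Wiener chaos defined in \eqref{defYZ} below. It is the leading correction to $Y$ in a sample of the Gibbs measure.

\begin{theorem}\label{THM:loc}
Assume \eqref{cases}. There exist $\eps,\alpha,C_0>0$ with the following property. For each $0<\tau\le\frac12$, there is an event $\Omega_\tau$, with $\PP(\Omega_\tau^c)\les_p\tau^p$ for every $p$, on which the following holds uniformly over $\|h\|_{H^{2-\eps}}\le\tau^{-\alpha}$. The solutions $u_N$ of \eqref{NLBN} with data $(Y-Z+h,u_1)$ converge in $C([0,\tau];H^{-C_0})$, the pairs $\vec u_N(\tau)$ converge in $\cH^{-C_0}$, and
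\begin{equation}\label{incr}
\sup_N\|\vec u_N(\tau)-\vec u_N(0)\|_{\cH^{-C_0}}\le\tau^\alpha .
\end{equation}
\end{theorem}

The proof has no ansatz and no remainder term: we sum the entire Picard series. Moment bounds alone cannot do this, since the number of Gaussian pairings grows factorially with the order. We therefore cut each tree into pieces of bounded depth, which we view as random Hilbert--Schmidt tensors. A power counting estimate shows that each vertex gains a small power of its frequency, whereas each cut costs a fixed large power. If we cut only every $D$-th generation, with $D$ large and the cheapest offset, the gains outweigh the costs. Thus finitely many shapes of trees control all the others.

We now turn to the Gibbs measure. Define the probability measure $\rho_N$ on $\pi_NL^2$ by
\[
d\rho_N=\mathcal Z_N^{-1}e^{-V_N}\,d(\pi_N)_\#\mu,\qquad
V_N(u)=\int_{\T^d}\Big(\frac{H_{k+1}(u;a_N)}{k+1}+\frac{b_N}2H_2(u;a_N)\Big)dx .
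\]

\begin{theorem}\label{THM:meas}
Assume \eqref{cases}. There exist $\delta>0$ and a probability measure $\rho$, carried by $H^\sigma$ for every $\sigma<2-\frac d2$, such that
\begin{equation}\label{TV}
\|(\pi_N)_\#\rho-\rho_N\|_{\mathrm{TV}}\les N^{-\delta}.
\end{equation}
\end{theorem}

The measure $\vec\rho=\rho\otimes\mu_0$ gives a meaning to \eqref{formal}. The following theorem is our main result. We write $W^t=W(t+\cdot)-W(t)$.

\begin{theorem}\label{THM:main}
Assume \eqref{cases}, and let $\gamma\in\{0,1\}$ and $\sigma<2-\frac d2$. The renormalized beam equation is almost surely globally well-posed with respect to $\vec\rho$, and $\vec\rho$ is invariant, in the following sense. Let $x$ have law $\vec\rho$ and be independent of $W$. For every $T>0$, the solutions $\Phi^N(x,W)$ of \eqref{NLBN} converge in probability in $C([0,T];\cH^\sigma)$ to a limit $\Phi(x,W)$. For all $t,t'\ge0$, the law of $\Phi_t(x,W)$ is $\vec\rho$, and almost surely
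\begin{equation}\label{flow}
\Phi_{t+t'}(x,W)=\Phi_{t'}\big(\Phi_t(x,W),W^t\big).
\end{equation}
\end{theorem}

The globalization rests on the invariance of the truncated measures, as in Bourgain's argument \cite{Bo}. Thanks to \eqref{TV}, we do not have to propagate the structure of the data, and a compactness argument replaces the usual stability theory.

Lastly, the range \eqref{subcrit} is optimal in the following sense.

\begin{proposition}\label{PROP:sharp}
Let $k\ge3$ be odd with $k(d-4)>d$. Let $\Psi$ solve the linear part of \eqref{NLB} with data $(Y,u_1)$. For each $0<t\le1$, the spatial mean of the Duhamel integral of $H_k(\pi_N\Psi;a_N)$ at time $t$ does not converge in probability as $N\to\infty$.
\end{proposition}

\begin{remark}
(i) By \eqref{TV}, Theorem \ref{THM:main} also holds when \eqref{NLBN} is started from suitably coupled samples of the truncated Gibbs measures. This is the formulation used in \cite{CLL}.

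(ii) The convergence in Theorem \ref{THM:main} is in probability; we do not prove almost sure convergence of the full sequence on long time intervals. For $(5,5)$ and $(6,3)$, we expect $\rho$ to be singular with respect to $\mu$, but we neither prove nor use this. Proposition \ref{PROP:sharp} does not exclude a limit in law in the critical cases $(5,7)$ and $(7,3)$.

(iii) Several ingredients come from earlier work. Section \ref{SEC:meas} adapts the variational method of Barashkov and Gubinelli \cite{BG} and uses Marton's conditioning argument \cite{M}. The power counting follows the multiscale scheme of perturbative field theory \cite{Ri}, with lattice point counting on diagrams in the spirit of \cite{DNY2,DH}. The cancellation in Lemma \ref{LEM:R} is the analogue of the sextic cancellation found in \cite{BDNY}; see also \cite{BT}. The choice of the generations to cut is Baker's shifting technique for graph algorithms \cite{Ba}.
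\end{remark}

\section{Preliminaries}

Except in Subsection \ref{SUB:sharp}, we assume \eqref{cases} and set
\[
s=\tfrac2{k-1}\in\{1,\tfrac12\},\qquad\text{so that}\quad (k-1)s=2\quad\text{and}\quad d\le4+2s .
\]
The torus carries the normalized Lebesgue measure, $\|\cdot\|_p$ is the $L^p(\T^d)$-norm, and $\cC^\sigma=B^\sigma_{\infty,\infty}$. The letters $K,L,M,N$ denote dyadic numbers. We put $\pi_{1/2}=0$ and $P_K=\pi_K-\pi_{K/2}$, and call the Fourier support of $P_K$ the \emph{shell} $K$. The small constant $\delta>0$ may decrease from line to line.

\subsection{Deterministic tools}
With $\tilde\omega_n=(\omega_n^2-\gamma^2/4)^{1/2}$, define
\[
C_n(t)=\frac{e^{-\gamma|t|/2}}{\omega_n^2}\Big(\cos\tilde\omega_nt+\frac{\gamma\sin\tilde\omega_n|t|}{2\tilde\omega_n}\Big),\qquad
G_n(t)=\ind_{t>0}\,e^{-\gamma t/2}\,\frac{\sin\tilde\omega_nt}{\tilde\omega_n}.
\]
These are the stationary covariance and the Green function of the $n$-th mode of the linear equation. They are related by
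\begin{equation}\label{FDT}
G_n(t)=-C_n'(t),\qquad t>0.
\end{equation}
Fix $\chi\in C_c^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$, and regard $\chi C_n$ and $\chi G_n$ as $2\pi$-periodic functions.

\begin{lemma}\label{LEM:ker}
Let $w_K(\nu)=\min(\jb\nu^{-1},K^4\jb\nu^{-2})$. For $n$ in the shell $K$ and $\lambda\in\Z$,
\[
K^4|\ft{\chi C_n}(\lambda)|+K^2|\ft{\chi G_n}(\lambda)|\les w_K(|\lambda|-\omega_n),\qquad
|\ft{\chi G_n}(\lambda)|\les K^2\jb\lambda^{-2}.
\]
\end{lemma}

\begin{proof}
Both $\omega_n^2\chi C_n$ and $\omega_n\chi G_n$ have the form $\sum_\pm e^{\pm i\omega_nt}\phi_\pm(t)$, with $\phi_\pm$ of uniformly bounded variation. They are also continuous, and their derivatives have total variation $O(K^4)$. Integrate by parts once and twice, respectively.
\end{proof}

The next lemma is a version of the counting estimates in \cite{DNY1,DNY2}.

\begin{lemma}\label{LEM:count}
Let $K_1\ge K_2\ge K_3$, $a\in\Z^d$, $m\in\Z$, and $\iota_i=\pm1$. Consider the system
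\[
\sum_{i=1}^pn_i=a,\qquad \sum_{i=1}^p\iota_i|n_i|^2=m,\qquad |n_i|\le K_i .
\]
\textup{(i)} If $p=2$ and $a\ne0$, it has $O(K_2^{d-1})$ solutions.

\noindent\textup{(ii)} If $p=3$, it has $O_\eps(K_1^\eps(K_2K_3)^{d-1})$ solutions with $n_1+n_2\ne0$, and $O(K_2^d)$ solutions with $n_1+n_2=0$.
\end{lemma}

\begin{proof}
In (i), $n_2$ lies on a sphere or a hyperplane. The last claim in (ii) is trivial.

Let $p=3$ and $\iota_1=\iota_2$. Fix $n_3$ and $d-2$ coordinates of $n_2$. The other two coordinates of $2n_2-a+n_3$ lie on a circle of radius $O(K_1)$. The divisor bound gives $O(K_1^\eps K_2^{d-2}K_3^d)$ solutions.

If $\iota_1=-\iota_2$, choose $i\in\{1,2\}$ with $\iota_i=\iota_3$, and set $x=n_i-a$ and $y=n_3-a\ne0$. Then $x\cdot y$ is prescribed. The vectors $x$ and $y$ have size $O(K_1)$ and lie in cubes of sides $O(K_2)$ and $O(K_3)$. Write $x=(x_1,x')$ and $y=(y_1,y')$, and assume without loss of generality that $y_1\ne0$. If $x_1\ne0$, fix $x',y'$ and apply the divisor bound to $x_1y_1$. If $x_1=0$, the cases $y'\ne0$ and $y'=0$ give $O(K_3^dK_2^{d-2})$ and $O(K_3K_2^{d-1})$ solutions.
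\end{proof}

We also use a continuous scale parameter $r\ge0$. Whenever $r$ appears, $K$ stands for $2^{\lfloor r\rfloor}$. Put $r_N=\log_2N+1$ and $J_r=(1-\Delta)^{-1}P_K$. Let $\dot c_r$ be the symbol of $J_r^2$, and let $c_r=\int_0^r\dot c_{r'}dr'$. Since $\|c_r\|_{\ell^1}\les K^{2s}$ and $\|c_r\|_{\ell^2}\les1$, the convolution powers satisfy
\begin{equation}\label{conv}
\|c_r^{*q}\|_{\ell^1}\les K^{2sq}\quad(q\ge0),\qquad \|c_r^{*q}\|_{\ell^\infty}\les K^{2s(q-2)}\quad(q\ge2).
\end{equation}
Define $\beta_r=k\cdot k!\,c_r^{*(k-1)}*\dot c_r$ and
\[
S_N(t,n)=k!\sum_{\substack{n_1+\dots+n_k=n\\|n_i|\le N}}\ \prod_{i=1}^kC_{n_i}(t),\qquad S^K=S_K-S_{K/2},\qquad S_{1/2}=0 .
\]
Then $S_N(0,n)=\int_0^{r_N}\beta_r(n)dr$ and $b_N=S_N(0,0)$.

\begin{lemma}\label{LEM:S}
\textup{(i)} We have $|\beta_r(n)|\les1$ and $|\beta_r(n)-\beta_r(0)|\les|n|/K$. The same bounds hold for $S^K(0,n)$.

\noindent\textup{(ii)} For $j=0,1$, $0\le t\le1$, and $\lambda\in\R$, we have
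$\big|\int_0^te^{i\lambda t'}\partial_t^jS^K(t',n)dt'\big|\les_\eps K^{2j-2+\eps}$.
\end{lemma}

\begin{proof}
(i) The first bound follows from \eqref{conv}. For the second, we may assume $1\le|n|\le K/8$. The function $\dot c_r(n-\cdot)-\dot c_r$ has $\ell^1$-norm $O(|n|K^{d-5})$ and is supported in $\{|m|\ge K/4\}$. On this set, $c_r^{*(k-1)}(m)\les K^{-4+2s(k-2)}=K^{-2s}$. The claim follows from $d\le4+2s$.

(ii) Restrict the $n_i$ to shells $K=K_1\ge\dots\ge K_k$, and expand $\prod_iC_{n_i}$ into terms with phases $\Omega=\sum\pm\omega_{n_i}$. By Lemma \ref{LEM:count}, the sum of $\prod_i\omega_{n_i}^{-2}$ over the tuples with a given $\Omega$ is
\[
\les K^{-4+\eps}\big((K_2K_3)^{-1}+K_3^{-d}\big)\prod_{i\ge2}K_i^{2s}\les K^{-2+\eps},
\]
where we used $1\le2s\le2$. A time derivative costs $K^2$. The time integral gives a factor $\jb{\Omega+\lambda}^{-1}$, whose sum over the $O(K^2)$ values of $\Omega$ is logarithmic.
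\end{proof}

\subsection{Tools from stochastic analysis}
We freely use Wick's theorem, the identity $H_j(x+y;a)=\sum_i\binom jiH_i(x;a)y^{j-i}$, and hypercontractivity. The latter says that all moments of a Hilbert space valued Gaussian polynomial of bounded degree are comparable; see \cite{J}. The letter $A$ denotes a random variable, $A\ge1$, each of whose moments is bounded uniformly in all scales and truncations. It may change from line to line.

Let $B$ be a cylindrical Wiener process on $L^2(\T^d)$, and define
\begin{equation}\label{defYZ}
Y_r=\int_0^rJ_{r'}dB_{r'},\qquad Y_r^{[j]}=H_j\big(Y_r;\E Y_r(x)^2\big),\qquad Z_r=\int_0^rJ_{r'}^2Y_{r'}^{[k]}dr'.
\end{equation}
We put $Y=Y_\infty$ and $Z=Z_\infty$. Then $Y$ has law $\mu$, $Y_{r_N}=\pi_NY$, $Z_{r_N}=\pi_NZ$, and each $Y_r^{[j]}$ is a martingale. In Theorem \ref{THM:loc}, $B$, $u_1$, and $W$ are independent. The pointwise variances, together with hypercontractivity and the inequalities of Bernstein and Doob, give
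\begin{equation}\label{YZ}
\|Y_r^{[j]}\|_\infty\le AK^{js+\eps}\quad(j\le k),\qquad \|P_LZ_r\|_\infty\le AL^{s-2+\eps}
\end{equation}
for any fixed $\eps>0$. We will need the function $\Xi_r$ and the operator $\Lambda_r$ given by
\[
\Xi_r=kY_r^{[k-1]}J_r^2Y_r^{[k]}-\beta_r(0)Y_r,\qquad
\Lambda_rf=k^2Y_r^{[k-1]}J_r^2(Y_r^{[k-1]}f)-\beta_r(0)f .
\]

\begin{lemma}\label{LEM:obj}
Let $p<\infty$ and $\eps>0$.

\noindent\textup{(i)} The $L^p(\Omega)$-norms of $\|\Xi_r\|_{H^{-3/2}}$ and $\|\Lambda_r\|_{H^{1/2}\to H^{-1/2}}$ are $O(K^{-\delta})$.

\noindent\textup{(ii)} If $a\le k-2$ and $a+i\le k$, then $O_N^{a,i}=Y_{r_N}^{[a]}Z_{r_N}^i$ converges in $L^p(\Omega;\cC^{-as-\eps})$ at a rate $N^{-\delta}$.
\end{lemma}

\begin{proof}
(i) Expand $\Xi_r$ in Wiener chaos. The term with $i\le k-2$ contractions has order $q=2k-1-2i\ge3$, and its multiplier is bounded by $\|c_r^{*i}*\dot c_r\|_{\ell^\infty}\les K^{-s(q-1)}$. Hence
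\[
\E|\ft\Xi_r(n)|^2\les\sum_{3\le q<2k}K^{-2s(q-1)}c_r^{*q}(n)+|\beta_r(n)-\beta_r(0)|^2c_r(n).
\]
By \eqref{conv} and Lemma \ref{LEM:S}, this is $O(K^{-1})$. Since $\sup_m\sum_n\jb n^{-5/2}\jb{n-m}^{-4}<\infty$, it also gives $\E\|\Xi_r\|_{H^{-5/4}}^2\les1$. Use the first bound for $|n|\le K^\eta$, with $\eta$ small, and the second for the other frequencies.

The same expansion shows that the $(n,n')$ matrix entry of $\Lambda_r$ has second moment $O(K^{-4s}+|n|^2K^{-2})$. By \eqref{YZ}, $\|\Lambda_r\|_{L^2\to L^2}\le AK^{2\eps}$. Splitting both frequencies at $K^\eta$, with $\eps\ll\eta\ll1$, proves the claim.

(ii) We have $c_\infty^{*q}(n)\les\jb n^{2sq-d}$ for $1\le q\le k-2$. Thus $Y_{r_N}^{[a]}$ converges in $\cC^{-as-\eps}$ at a polynomial rate. By \eqref{YZ}, so does $Z_{r_N}$ in $\cC^{(k-2)s-\eps}$. This settles $a<k-2$.

Let $a=k-2$, so that $i\le2$. In Bony's decomposition, only the resonant products, denoted by $\circ$, need attention. The function $Y_{r_N}^{[k-2]}\circ P_KZ$ is bounded in $L^\infty$ by $AK^{2\eps}$. In each of its Fourier coefficients, the term with $j$ contractions has second moment
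\[
\les K^{4sj-8}\,\|c_{r_K}^{*(k-j)}\|_{\ell^\infty}\sum_{|m|\les K}c_\infty^{*(k-2-j)}(m)\les K^{-4s}.
\]
As in (i), its $\cC^{-\eta}$-norm is therefore $O(K^{-\delta})$ in $L^p(\Omega)$, for every $\eta>0$ and uniformly in $N\ge K$. Replacing $N$ by $M>N$ changes it by $O(N^{-\delta}K^{2\eps})$. Summing over $K$, we see that $Y_{r_N}^{[k-2]}\circ Z_{r_N}$ converges in $\cC^{-\eta}$ at a polynomial rate.

For $i=2$, write $Z^2=2Z\prec Z+Z\circ Z$ and apply \cite[Lemma 2.4]{GIP}. That lemma states that $(f\prec g)\circ h-f(g\circ h)$ is bounded from $\cC^{\sigma_1}\times\cC^{\sigma_2}\times\cC^{\sigma_3}$ to $\cC^{\sigma_1+\sigma_2+\sigma_3}$ when $0<\sigma_1<1$ and $\sigma_2+\sigma_3<0<\sigma_1+\sigma_2+\sigma_3$.
\end{proof}

Finally, we recall F\"ollmer's representation of the relative entropy; see \cite[Proposition 1 and Theorem 2]{L}.

\begin{lemma}\label{LEM:Fol}
Let $\mathsf W$ be a finite-dimensional Wiener measure. If $B$ is a Brownian motion on a filtered probability space and $\theta$ is adapted, then
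\[
\Ent\Big(\Law\Big(B+\int_0^\cdot\theta_rdr\Big)\,\Big|\,\mathsf W\Big)\le\frac12\E\int|\theta_r|^2dr .
\]
Every probability measure which is absolutely continuous with respect to $\mathsf W$ is the law of such a process for which equality holds.
\end{lemma}

\section{Local well-posedness}\label{SEC:loc}

In this section, we prove Theorem \ref{THM:loc}. We renormalize the Picard series in Subsection \ref{SUB:trees}, estimate trees of bounded depth in Subsection \ref{SUB:diag}, and sum the series in Subsection \ref{SUB:sum}.

Fix $0<\tau\le\frac12$; all constants are independent of $\tau$. Let $\Psi$ be the linear solution with data $(Y,u_1)$. It is a stationary Gaussian field whose $n$-th mode has covariance $C_n(t-t')$. The free evolution of $(f,0)$ is denoted by $\mathcal Sf$; its Fourier coefficients are $\omega_n^2C_n(t)\ft f(n)$. We define $\cI$ on the $n$-th mode by
\[
\cI f=(\chi G_n)*(\ind_{[0,\tau]}f).
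\]
The function $\cI f$ is $2\pi$-periodic in time. It equals the Duhamel integral of $f$ on $[0,\tau]$ and solves the homogeneous equation on $[\tau,1]$. We measure it in $\cX=H^1(\R/2\pi\Z;L^2(\T^d))$.

\subsection{Renormalized trees}\label{SUB:trees}
For $0\le t\le\tau$, define
\[
\ft{\Sigma_Nf}(t,n)=\int_0^t\dt S_N(t-t',n)\ft f(t',n)dt',\qquad \cR_N=b_N+\Sigma_N .
\]
Set $m_N=0$ if $k=5$. If $k=3$, set
\begin{equation}\label{defm}
m_N(t)=3\E\big[(\cI\pi_NH_3(\pi_N\Psi;a_N))^2\big]-6\E\big[\pi_N\Psi\cdot\cI\cR_N\pi_N\Psi\big],
\end{equation}
which does not depend on the space variable. Let $\cR^K=\cR_K-\cR_{K/2}$ and $m^K=m_K-m_{K/2}$, where $\cR_{1/2}=m_{1/2}=0$.

\begin{lemma}\label{LEM:R}
We have $\|m^K\|_{L^\infty}\les K^{-1}$. For $0<\kappa<\frac12$, the action $\cR^K_n$ of $\cR^K$ on the $n$-th mode satisfies
\[
\int_0^\tau\big|\cR^K_n(e^{i\lambda\cdot})(t)\big|dt\les\tau^\kappa K^{-\kappa/2}(\jb n+\jb\lambda)^\kappa .
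\]
\end{lemma}

\begin{proof}
An integration by parts gives, on the $n$-th mode,
\begin{equation}\label{ibp}
\cR_Nf(t)=(b_N-S_N(0,n))f(t)+S_N(t,n)f(0)+\int_0^tS_N(t-t',n)f'(t')dt'.
\end{equation}
By Lemma \ref{LEM:S}, the integral in the statement is $O(\tau K^\eps)$ if we use the definition of $\cR_N$. It is $O((\jb n+\jb\lambda)K^{-1})+\int_0^\tau|S^K(t,n)|dt$ if we use \eqref{ibp}. The proof of Lemma \ref{LEM:S} writes $S^K(\cdot,n)$ as a sum of $O(K^2)$ terms $e^{i\Omega t}\phi_\Omega(t)$, with distinct integers $\Omega$ and $\|\phi_\Omega\|_{C^1[0,1]}\les K^{-2+\eps}$. Hence
\[
\|S^K(\cdot,n)\|_{L^2[0,1]}^2\les K^{-4+2\eps}\sum_{\Omega,\Omega'}\jb{\Omega-\Omega'}^{-1}\les K^{-2+3\eps}.
\]
Interpolating the two bounds proves the estimate on $\cR^K$.

Now let $k=3$. The $n$-th mode contributes
\[
\int_0^t\!\!\int_0^tG_n(t-t_1)G_n(t-t_2)S_N(t_1-t_2,n)dt_1dt_2-2\int_0^tG_n(t-t_1)\cR_N[C_n(t-\cdot)](t_1)dt_1
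\]
to $\frac13m_N(t)$. By \eqref{FDT}, the last term of \eqref{ibp} cancels the double integral exactly. Therefore
\[
\frac{m_N(t)}3=\sum_{|n|\le N}\Big[(S_N(0,n)-b_N)(C_n(0)^2-C_n(t)^2)-2C_n(t)\int_0^tG_n(t-t')S_N(t',n)dt'\Big].
\]
By Lemma \ref{LEM:S}, the contribution of $S^K$ to the bracket is
\[
\les\jb n^{-8}\min(1,|n|/K)+\jb n^{-6}K^{-2+\eps}\ind_{|n|\le3K}.
\]
The difference $m_N-m_{N/2}$ contains only terms with $K=N$ or $|n|>N/2$. Since $d\le6$, their sum is $O(N^{-1})$.
\end{proof}

A \emph{tree} $\cT$ is a finite rooted planar tree with the following structure. Its leaves have type $\Psi$, $Z$, or $h$. Its other nodes are called \emph{vertices}, and their number is $|\cT|\ge1$. A vertex is either \emph{nonlinear}, with $k$ children, or \emph{linear}, with one child and of type $\cR$ or $m$. Every leaf and every vertex, including the root, has an outgoing edge $e$ with a dyadic label $K_e$. A linear vertex $v$ has a further dyadic label $K_v'$; for a nonlinear vertex we put $K'_v=1$. Let $K_v$ be the largest label of an edge at $v$, and let
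\[
\mathbf K(\cT)=\prod_vK_vK_v'.
\]

The value of a tree, also denoted by $\cT$, is defined recursively. A leaf with label $K$ has the value $P_K\Psi$, $-P_K\mathcal SZ$, or $P_K\mathcal Sh$. A vertex with outgoing label $K$ has the value $-P_K\cI F$. For a linear vertex, $F$ is $\cR^{K_v'}$ or $m^{K_v'}$ applied to the value of its child. For a nonlinear vertex, $F$ is the product of the values of its children, where the $\Psi$-leaves among them are multiplied as a Wick product.

A \emph{pairing} is a set of disjoint pairs of $\Psi$-leaves, no pair consisting of siblings. A \emph{pattern} is one of the following configurations of vertices and pairs. The last two are used only for $k=3$.
\begin{itemize}
\item[(P1)] A nonlinear vertex $v$ has $k-1$ children which are $\Psi$-leaves, and one nonlinear child $v'$. Each of these leaves is paired with a leaf of $v'$.
\item[(P2)] A nonlinear vertex has among its children a $\Psi$-leaf and an $\cR$-vertex, and the leaf is paired with the child of the $\cR$-vertex.
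\item[(P3)] A nonlinear vertex has two nonlinear children $v',v''$ with three $\Psi$-leaves each, and the leaves of $v'$ are paired with those of $v''$.
\end{itemize}
Let $\cP$ be a family of vertex-disjoint patterns. We obtain $\cT_\cP$ from $\cT$ by removing the paired leaves from their Wick products and inserting the covariance of each pair. The renormalized tree is
\begin{equation}\label{ren}
\cT^\ren=\sum_\cP(-1)^{|\cP|}\cT_\cP .
\end{equation}

\begin{lemma}\label{LEM:alg}
\textup{(i)} Distinct patterns contained in one pairing are vertex-disjoint.

\noindent\textup{(ii)} Let $\sum^N$ denote the sum over the trees all of whose labels are at most $N$. If the sum $\sum^N8^{|\cT|}\|\cT^\ren\|_\cX$ is finite, then the solution of \eqref{NLBN} with data $(Y-Z+h,u_1)$ is given on $[0,\tau]$ by
\begin{equation}\label{series}
u_N=\pi_N\big(\Psi+\mathcal S(h-Z)\big)+\sum\nolimits^N\cT^\ren .
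\end{equation}
\end{lemma}

\begin{proof}
(i) A pattern uses at least $k-1$ children of each of its nonlinear vertices, and the child of its linear vertex. Two patterns sharing a vertex thus share one of its children. Descending, they share a leaf, and hence a pair. The position of this pair determines the type and the vertices of the pattern, and the pairing determines the rest.

(ii) For a complex parameter $z$, consider the equation
\[
u=\pi_N\big(\Psi+\mathcal S(h-Z)\big)-\cI\pi_N\big(zH_k(u;a_N)+z^2\cR_Nu+z^3m_Nu-z^2\Sigma_Nu-z^3m_Nu\big),
\]
which is \eqref{NLBN} for $z=1$. Its formal power series solution is a sum over trees with additional linear vertices, coming from the counterterms $-\Sigma_N$ and $-m_N$.

Contract the pairs of (P1), and let $f$ be the value of the remaining child of $v'$. There are $k$ positions for $v'$, $k$ positions for $f$, and $(k-1)!$ pairings. By \eqref{FDT},
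\[
\dt S_N=-k\cdot k!\sum G_{n_1}C_{n_2}\cdots C_{n_k}\qquad(t>0).
\]
Hence the sum of these contractions over all labels is $-\cI\pi_N\Sigma_Nf$. In the same way, the contractions of (P3) and (P2) give the two terms of $-\cI\pi_N(m_Nf)$ in \eqref{defm}. Replacing each counterterm by minus its contracted patterns identifies the enlarged trees with the terms $(-1)^{|\cP|}\cT_\cP$.

So the formal solution is \eqref{series}, with $\cT^\ren$ multiplied by a power $z^j$, $j\le3|\cT|$. By assumption, it converges absolutely in $C([0,\tau];\pi_NL^2)$ for $|z|\le2$. It therefore solves the equation at $z=1$.
\end{proof}

\subsection{Estimates on trees of bounded depth}\label{SUB:diag}
Let $\mathfrak h$ be the Gaussian Hilbert space generated by $(B,u_1,W)$. A \emph{piece} is a tree without $h$-leaves, in which two other kinds of leaves are allowed. A \emph{hole} with label $K$ takes an argument $f\in\cX$ and has the value $P_Kf$. An \emph{open leaf} with label $K$ takes an argument $g\in\mathfrak h$ and has the value $\E[gP_K\Psi]$. We define $\cT^\ren$ by \eqref{ren}. It is a random multilinear map into $\cX$. The edges of the holes and the outgoing edge of the root are called \emph{external}.

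\begin{proposition}\label{PROP:piece}
There exist $\kappa,\delta_0,C_1>0$, depending only on $(d,k)$, such that every piece satisfies
\[
\big(\E\|\cT^\ren\|_{\mathrm{HS}}^2\big)^{1/2}\le C(|\cT|)\,\tau^{\kappa|\cT|}\,\mathbf K(\cT)^{-2\delta_0}\prod_{e\ \mathrm{external}}K_e^{C_1}.
\]
\end{proposition}

It is essential that the exponents do not depend on $|\cT|$. In the proof, implicit constants may depend on $|\cT|$, but the constants $c,C$ in exponents do not.

\begin{proof}
\textbf{Step 1: Diagrams.}
We compute the Hilbert--Schmidt norm in the Fourier basis of $\cX$. Each hole has a weight $\jb\lambda^{-2}$. By Lemma \ref{LEM:ker}, the output has a weight $\jb\lambda^2|\ft{\chi G_n}(\lambda)|^2\les K_e^4\jb\lambda^{-2}$. The sum over an external spatial frequency costs $K_e^d$. We may thus fix all external frequencies $(\lambda,n)$ and drop the last operator $\cI$, provided that our bounds lose at most $\jb\lambda^{2\kappa}$ for each of them, with $\kappa<\frac12$.

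We regard each $Z$-leaf as a \emph{static vertex}, placed at time $0$, with $k$ Wick ordered leaves $Y_r$. The parameter $r$ ranges over a unit interval, and we fix it. We give these leaves dyadic labels, which are at most the label of the $Z$-leaf. Summing over them will cost only logarithms. The covariance of a mode of $Y_r$ with that of $\Psi(t)$ or $Y_{r'}$ is $C_n(t)$ or $C_n(0)$, times a number in $[0,1]$.

Wick's theorem writes the second moment as a finite sum of \emph{diagrams}. A diagram consists of two copies of $\cT$ in which all Gaussian leaves are paired, with no siblings paired, and each open leaf is joined to its mirror image. By \eqref{ren}, Lemma \ref{LEM:alg}(i), and inclusion-exclusion, \emph{neither copy contains a pattern}.

An internal edge of a diagram is either a \emph{tree edge}, joining a vertex to its parent, or a \emph{covariance edge}, formed by two joined leaves. The tree edges form a forest. Each edge carries a frequency $n_e$ in its shell, and the incoming frequencies add up to zero at each vertex. Covariance edges and the outgoing edges of static vertices have the kernel $C_{n_e}$. The other tree edges have the kernel $G_{n_e}$. It suffices to bound each diagram by
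\begin{equation}\label{goal}
\tau^{2\kappa|\cT|}\prod_vK_v^{-c+C\kappa}(K_v')^{-\kappa/2}\prod_{e\ \mathrm{external}}K_e^C\jb{\lambda_e}^{\kappa}.
\end{equation}
Here the products run over both copies and include the static vertices, for which $K_v'=1$. The constants $c,C$ will not depend on $\kappa$, so that we can take $\kappa$ small at the end.

\smallskip\noindent
\textbf{Step 2: Time integration.}
Insert $\chi$ in each kernel and expand it in a Fourier series. Write its time frequency as $\pm(\omega_{n_e}+\nu_e)$, and fix the signs and the integers $\nu_e$. By Lemma \ref{LEM:ker}, the later summation over $\nu_e$ costs $\sum_\nu w_{K_e}(\nu)\jb\nu^{2\kappa}\les K_e^{8\kappa}$.

Linear vertices are estimated by Lemma \ref{LEM:R}. The time integral at a nonlinear vertex $v$ is $O(\tau^\kappa\jb{\Omega_v+\nu_v}^{\kappa-1})$. Here $\Omega_v$ is a signed sum of the $\omega_{n_e}$ over the internal edges at $v$, and $\nu_v$ is fixed. Since $|\Omega_v|\les K_v^2$, we may prescribe $\Omega_v$ at a cost $K_v^{2\kappa}$.

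It remains to count the frequencies with all $\Omega_v$ prescribed, and to multiply by the following weights:
\begin{itemize}
\item $K_e^{-a_e}$ for each internal edge, where $a_e=2$ for tree edges and $a_e=4$ for covariance edges;
\item a \emph{spare factor} $K_v^{-2}$ for each static vertex $v$.
\end{itemize}
The spare factor arises because the outgoing edge of a static vertex has label $K_v$ and kernel $C_n$.

\smallskip\noindent
\textbf{Step 3: Lines and clusters.}
If $k=3$, call a four-valent vertex \emph{degenerate} when two of its incoming frequencies add up to zero. The other two then do so as well, and we split the vertex into two two-valent \emph{halves}. We divide the frequency assignments into finitely many classes, according to the set of degenerate vertices and one chosen splitting of each, and we fix a class. If $k=5$, no vertex is split.

The unsplit $(k+1)$-valent vertices are called \emph{regular}. Regular vertices, halves, and linear vertices are all called \emph{nodes}. A \emph{line} is a maximal path of edges passing through two-valent nodes. The frequency, and hence the label, is constant along a line. There are three kinds of lines.
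\begin{itemize}
\item An \emph{external line} contains an external edge. Its frequency is known.
\item A \emph{loop} is a closed line. If $k=3$, it contains no regular vertex, since that vertex would be degenerate. If $k=5$, it may begin and end at one regular vertex.
\item A \emph{proper line} joins two distinct regular vertices.
\end{itemize}
For a dyadic $L\ge2$, a \emph{cluster at level $L$} is a connected component of the graph formed by the proper lines with label at least $L$. An \emph{object at level $L$} is such a cluster, or a loop or external line with label at least $L$. Let $|\Gamma|$ be the number of nodes of an object $\Gamma$. Every vertex $v$ contributes a node to some object at each level $L\le K_v$. Hence
\begin{equation}\label{cover}
\sum_L\sum_{\Gamma\text{ at level }L}|\Gamma|\ge\sum_v\log_2K_v .
\end{equation}

Fix an ordering of the regular vertices, and choose the frequencies vertex by vertex. The frequencies of the loops are chosen freely, at the beginning if $k=5$ and at the end if $k=3$. Let $K_1\ge\dots\ge K_p$ be the labels of the proper lines joining $v$ to later vertices. All other frequencies at $v$ are already known. If $v$ is nonlinear, Lemma \ref{LEM:count} bounds the number of choices at $v$ by
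\begin{equation}\label{step}
K_v^\kappa\prod_{i=2}^pK_i^{4+2s}\times
\begin{cases}(K_2K_3)^{-1},&k=3,\\ K_3^{-2},&k=5,\end{cases}
\end{equation}
where $K_i=1$ for $i>p$. For $k=3$, we used that $v$ is not degenerate. If $v$ is static, the trivial count multiplied by the spare factor obeys the same bound.

We now write each label as $K=\prod_{2\le L\le K}2$ and collect the factors level by level. Up to $\prod_vK_v^\kappa\prod_{\rm external}K_e^2$, the weighted count is at most
\begin{equation}\label{levels}
\prod_L\prod_{\Gamma\text{ at level }L}2^{\deg\Gamma},
\end{equation}
with the following degrees. An external line has $|\Gamma|-1$ internal edges, so we can take $\deg\Gamma=-2|\Gamma|$. A loop has $|\Gamma|$ edges, at least one of which is a covariance edge. Thus
\begin{equation}\label{loop}
\deg\Gamma\le2+2s-2|\Gamma|\qquad\text{for a loop},
\end{equation}
and $|\Gamma|\ge2$ because siblings are not paired. For a cluster, let $j_v$ be the number of its lines joining $v$ to later vertices. By \eqref{step},
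\begin{equation}\label{deg0}
\deg\Gamma=\sum_v\big[(4+2s)(j_v-1)_+-g(j_v)\big]-\sum_{e\in\Gamma}a_e .
\end{equation}
Here $g(0)=g(1)=0$ and $g(j)=2$ for $j\ge3$, while $g(2)=1$ for $k=3$ and $g(2)=0$ for $k=5$. A static vertex with $j_v=0$ has not used its spare factor at this level, and it lowers the degree by a further $2$.

\smallskip\noindent
\textbf{Step 4: The first ordering.}
In each connected component of the proper lines, start at any regular vertex. Repeatedly add a vertex which is joined to those already chosen by a line with the largest possible label. Once this procedure has entered a cluster, it exhausts the cluster through the cluster's own lines. We use the reverse of the resulting order. Then, in every cluster, $j_v\ge1$ for all regular vertices but the last.

Consider a cluster with $V\ge2$ regular vertices, $V_2$ two-valent nodes, $I$ lines, and $I_{\rm t}$ tree edges. It has $I+V_2$ edges, and $I_{\rm t}\le V+V_2-1$. Therefore
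\[
\sum_{e\in\Gamma}a_e=4I-2(V-1)+x,\qquad x=2V_2+2(V+V_2-1-I_{\rm t})\ge2V_2 .
\]
So \eqref{deg0} becomes
\begin{equation}\label{deg1}
\deg\Gamma=\sum_{v\text{ not last}}f(j_v)-x,\qquad f(j)=2s(j-1)-2-g(j).
\end{equation}
The values of $f$ are
\[
\begin{array}{c|cccccc|l}
j&1&2&3&4&5&6&\\\hline
k=3&-2&-1&0&2&&&f(j)\le(4j-10)/3\\
k=5&-2&-1&-2&-1&0&1&f(j)\le(j-4)/2
\end{array}
\]
Let $E=(k+1)V-2I$ be the number of \emph{legs}, that is, of ends of edges at the regular vertices of $\Gamma$ which do not belong to $\Gamma$. This number is even. Since $\sum j_v=I$, we obtain
\begin{equation}\label{deg2}
\deg\Gamma\le\tfrac13(10-2V-2E)-x\quad(k=3),\qquad \deg\Gamma\le\tfrac14(8-2V-E)-x\quad(k=5).
\end{equation}
If $V=2$, then simply $\deg\Gamma=f(k+1-\frac E2)-x$.

Suppose that $E=0$, and take a node of $\Gamma$ closest to a root. It cannot carry the outgoing edge of its vertex, since that edge would lead to a node of $\Gamma$ still closer to the root. It must therefore be a half. Thus $E=0$ forces $k=3$ and $x\ge2$.

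By \eqref{loop}--\eqref{deg2}, all degrees are nonpositive. Moreover, $\deg\Gamma\le-c|\Gamma|$ unless $\Gamma$ is one of the following \emph{exceptional} objects:
\begin{itemize}
\item[(a)] a cluster with $V=2$, $E=2$, $x=0$;
\item[(b)] a cluster with $V=2$, $E=0$, $x=2$, for $k=3$;
\item[(c)] a cluster with $V=3$, $E=2$, $x=0$;
\item[(d)] a loop with two nodes, for $k=3$.
\end{itemize}
Let $\mathsf e$ and $\mathsf o$ be the contributions of the exceptional and of the other objects to the left-hand side of \eqref{cover}. We have shown that \eqref{levels} is at most
\begin{equation}\label{B1}
2^{-c\,\mathsf o}.
\end{equation}

\smallskip\noindent
\textbf{Step 5: The second ordering.}
For any ordering, $\deg\Gamma\le C|\Gamma|$ for all objects. We now arrange that every exceptional object has degree at most $-1$.

In case (a), the two vertices are joined by one tree edge and $k-1$ covariance edges. This would be (P1) if the child were nonlinear. Hence the child is static.

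In case (b), we have $V_2=1$ and $I_{\rm t}=2$. So the tree edges span the three nodes, and the half is the one closest to the root. If both regular vertices are its children, they are joined by three covariance edges. Otherwise they are joined by one tree edge and two covariance edges. If both were nonlinear, we would find (P3) or (P1), respectively. Hence one of them is static.

In both cases, we put a static vertex after the other vertex. Its unused spare factor gives $\deg\Gamma=-2$.

In case (c), we put first a vertex which has a leg. The values $j_v$ of the first two vertices are then $(3,2)$ or $(2,3)$ for $k=3$, and $(5,3)$ or $(4,4)$ for $k=5$. By \eqref{deg1}, $\deg\Gamma\le-1$.

These requirements are compatible. Indeed, any two clusters are nested or disjoint. A cluster of type (b) lies in no larger one. If a cluster of type (a) lies in one of type (c), then the third vertex has at most two lines to the pair. It thus has a leg and can be put first.

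In case (d), the loop consists of a tree edge from some vertex $v'$ to its parent $v$, and of a covariance edge between them. The vertex $v$ is nonlinear and split, and the loop passes through the half without the outgoing edge. The vertex $v'$ is not of type $\cR$, as this would be (P2). If $v'$ is static, its spare factor gives $\deg\Gamma\le-2$. Otherwise the two kernels are evaluated at the same time difference $t$, and we multiply them before performing Step 2:
\[
G_n(t)C_n(t)=\ind_{t>0}\,e^{-\gamma t}\,\frac{\sin2\tilde\omega_nt}{2\tilde\omega_n\omega_n^2}+\frac{\gamma}{2\omega_n^2}G_n(t)^2 .
\]
The second term has weight $K^{-8}$ instead of $K^{-6}$, which gives $\deg\Gamma\le-2$. By the proof of Lemma \ref{LEM:ker}, the first term, multiplied by $\chi$, has Fourier coefficients $O(K^{-6}w_K(|\lambda|-2\omega_n))$. It therefore contributes $\pm2\omega_n$ to $\Omega_v$. We choose the frequencies of these loops after all others, proceeding away from the roots. When we reach the loop, the frequency in the other half of $v$ is known. The constraint on $\Omega_v$ has not been used, since $v$ is split, and it confines $n$ to a sphere. This leaves $O(K^{d-1})$ choices, so that $\deg\Gamma\le-1$.

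Exceptional objects have at most three nodes. Hence the contribution of our class is also bounded as in Steps 2 and 3 with \eqref{levels} replaced by
\begin{equation}\label{B2}
2^{C\mathsf o-\mathsf e/3}.
\end{equation}
A weighted geometric mean of \eqref{B1} and \eqref{B2} is at most $2^{-c'(\mathsf o+\mathsf e)}$ for some $c'=c'(d,k)>0$. Together with \eqref{cover}, this proves \eqref{goal}.
\end{proof}

\subsection{Proof of Theorem \ref{THM:loc}}\label{SUB:sum}
Fix an integer $D\ge8C_1/\delta_0$, and let $0<\eps\le\min(\frac18,\frac{\delta_0}{4k})$. Up to labels, there are finitely many pieces with at most $D$ generations of vertices. Define
\[
A=1+\sum_\cT\|\cT^\ren\|_{\rm HS}\,\tau^{-\kappa|\cT|}\,\mathbf K(\cT)^{\delta_0}\prod_{e\text{ external}}K_e^{-C_1},
\]
where the sum runs over these pieces with all labels. By Proposition \ref{PROP:piece} and hypercontractivity, all moments of $A$ are bounded uniformly in $\tau$.

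Let $\cT$ be an arbitrary tree, and let $\|h\|_{H^{2-\eps}}\le R$ with $R\ge1$. There is a residue $j$ modulo $D$ such that
\begin{equation}\label{Baker}
\prod_{\operatorname{depth}(v)\equiv j}K_v\le\mathbf K(\cT)^{1/D}.
\end{equation}
Cut the outgoing edges of these vertices, except that of the root, and leave a hole at each cut. We regard each $h$-leaf as an open leaf. Indeed,
\[
P_K\mathcal Sh=\E[gP_K\Psi],\qquad g=\jb{(1-\Delta)^2P_Kh,Y},\qquad \|g\|_{\mathfrak h}=\|P_Kh\|_{H^2}\les K^\eps R .
\]
In this way $\cT$ falls into at most $|\cT|$ pieces, each with at most $D$ generations.

A pattern occupies two consecutive generations. So either it lies in one piece, or each of its pairs joins two different pieces. In \eqref{ren}, fix the subfamily $\cP_0$ of patterns of the second kind; there are at most $C^{|\cT|}$ choices. For an orthonormal basis $(g_i)$ of $\mathfrak h$, we have
\[
\E[\Psi(t,x)\Psi(t',x')]=\sum_i\E[g_i\Psi(t,x)]\,\E[g_i\Psi(t',x')].
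\]
Hence each pair of $\cP_0$ can be replaced by two open leaves whose indices are contracted. By Lemma \ref{LEM:alg}(i), the patterns of the resulting pieces are automatically vertex-disjoint from $\cP_0$. The sum over $\cP\setminus\cP_0$ therefore factorizes, and it renormalizes each piece.

We have written $\cT^\ren$ as a sum of at most $C^{|\cT|}$ contractions of renormalized pieces, in which no tensor is contracted with itself. By the Cauchy--Schwarz inequality, such a contraction is bounded by the product of the Hilbert--Schmidt norms. Each cut edge is external in two pieces. Let $K_0$ be the label of the root edge. Then \eqref{Baker} gives
\[
K_0^{-C_1}\|\cT^\ren\|_\cX\le(CAR^k\tau^\kappa)^{|\cT|}\,\mathbf K(\cT)^{-\delta_0+2C_1/D+k\eps}\le(CAR^k\tau^\kappa)^{|\cT|}\,\mathbf K(\cT)^{-\delta_0/2}.
\]
The sum of $\mathbf K(\cT)^{-\delta_0/2}$ over the labels is at most $C^{|\cT|}$, and there are at most $C^q$ unlabelled trees with $q$ vertices. Thus
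\begin{equation}\label{sum}
\sum_{|\cT|=q}\ \sup_{\|h\|_{H^{2-\eps}}\le R}K_0^{-C_1}\|\cT^\ren\|_\cX\le(CAR^k\tau^\kappa)^q .
\end{equation}
The $\cX$-norm controls the $C([0,\tau];L^2)$-norm. Since $\cT^\ren$ solves the homogeneous equation on $[\tau,1]\supset[\frac12,1]$, its Cauchy data at time $\tau$ are bounded in $L^2\times L^2$ by $CK_0^2\|\cT^\ren\|_\cX$.

Take $R=\tau^{-\alpha}$ with $\alpha=\kappa/(k+3)$, and take $C_0$ large. We may assume that $\tau$ is small. On the event $\{A\le\tau^{-\alpha}\}$, the bound \eqref{sum} shows that \eqref{series} holds for every $N$. Moreover, $\sum^N\cT^\ren$ is a partial sum of a single absolutely and uniformly convergent series, whose size is $O(\tau^{2\alpha})$. This proves the convergence. The linear part of \eqref{series} contributes at most $A'\tau^{1/2}+C\tau R$ to \eqref{incr}, where all moments of $A'$ are bounded. We conclude by taking $\Omega_\tau=\{A+A'\le\tau^{-\alpha}\}$. \qed

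\subsection{Proof of Proposition \ref{PROP:sharp}}\label{SUB:sharp}
Let $I_N$ be the random variable in question, and let $g=\ind_{[0,t]}G_0(t-\cdot)$. Since $g\ge0$ and $t\le1$, we have $|\ft g|\gtrsim_t1$ on $[-2,2]$. The spectral measure $\nu_n$ of $C_n$ is positive, and it has mass $\gtrsim\omega_n^{-2}$ within distance $1/k$ of each of $\pm\omega_n$. For $M>N$,
\[
\E|I_M-I_N|^2=k!\sum_{\substack{n_1+\dots+n_k=0\\N<\max|n_i|\le M}}\int|\ft g|^2\,d(\nu_{n_1}*\dots*\nu_{n_k}).
\]

Let $p=\frac{k+1}2$. Consider $p$-tuples of lattice points with $x_1\in3Ne_1+[0,N]^d$ and $x_2,\dots,x_p\in[0,N]^d$. The pair $(\sum x_i,\sum|x_i|^2)$ takes $O(N^{d+2})$ values. By the Cauchy--Schwarz inequality, there are $\gtrsim N^{kd-2}$ pairs of tuples $(x,y)$ with the same value. Put $n_i=x_i-y_p$ for $i\le p$, and $n_{p+i}=y_p-y_i$ for $i<p$. This gives $\gtrsim N^{(k-1)d-2}$ distinct $k$-tuples with
\[
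\sum_in_i=0,\qquad\sum_{i\le p}\omega_{n_i}-\sum_{i>p}\omega_{n_i}=1,\qquad N<\max_i|n_i|\le CN .
\]
Hence $\E|I_{CN}-I_N|^2\gtrsim N^{(k-1)d-2-4k}\ge1$. In a fixed Wiener chaos, convergence in probability implies convergence in $L^2$, so the claim follows. \qed

\section{Construction of the Gibbs measure}\label{SEC:meas}

In this section, we prove Theorem \ref{THM:meas} together with the following proposition, which links the Gibbs measure to the data in Theorem \ref{THM:loc}. Fix $\sigma<2-\frac d2$ and a small $\eps>0$. Let $\mathcal B_R$ be the closed ball of radius $R$ in $H^{2-\eps}$.

\begin{proposition}\label{PROP:conc}
There exist $c,C>0$ such that, for every compact set $\cK\subset H^\sigma$ with $\PP(Y-Z\in\cK)\ge\frac12$ and all $N$ and $R$,
\[
\rho_N\big(\pi_N(\cK+\mathcal B_R)\big)\ge1-Ce^{-cR^2},\qquad \rho(\cK+\mathcal B_R)\ge1-Ce^{-cR^2}.
\]
\end{proposition}

\subsection{The variational problem}
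Given an adapted process $\theta$ with values in $\pi_NL^2$, put
\[
\Theta_r=\int_0^rJ_{r'}\theta_{r'}dr',\qquad X_r=Y_r+\Theta_r,\qquad h_r=\Theta_r+Z_r ,
\]
so that $X_r=Y_r-Z_r+h_r$. We call $\theta$ a \emph{drift} on $[0,r_N]$ if $\E\int_0^{r_N}\|\theta_r\|_2^2dr<\infty$ and $\sup_r\|\Theta_r\|_2$ has finite moments. With $b(r)=\int_0^r\beta_{r'}(0)dr'\les1+r$, define
\[
F_r=kY_r^{[k-1]}\Theta_r+b(r)X_r,\qquad \ell_r=\theta_r+J_r(Y_r^{[k]}+F_r).
\]
Then, by \eqref{YZ},
\begin{equation}\label{hODE}
\partial_rh_r=J_r\ell_r-J_r^2F_r,\qquad\|F_r\|_2\le AK^{2+\eps/2}(1+\|h_r\|_2).
\end{equation}
We use the space $\mathbb X=L^2(\Omega;H^{7/4})\cap L^{k+1}(\Omega;L^{k+1})$. Note that $H^{7/4}\subset L^{k+1}$.

\begin{lemma}\label{LEM:var}
There are constants $\mathfrak c_N$ such that, for every drift,
\begin{align*}
\cW_N(\theta)&:=\E\Big[V_N(X_{r_N})+\frac12\int_0^{r_N}\|\theta_r\|_2^2dr\Big]-\mathfrak c_N\\
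&\phantom:=\E\Big[\int_0^{r_N}\Big(\frac12\|\ell_r\|_2^2+Q_r(h_r)\Big)dr+U_N(h_{r_N})\Big].
\end{align*}
The functionals $Q_r$ do not depend on $N$. For $\frac12\le L\le N$ and $\eta>0$, we have
\begin{gather}
\int_{r_L}^{r_N}|Q_r(h_r)|dr\le AL^{-\delta}\big(1+\sup_r\|h_r\|_{H^{3/2}}^2\big),\label{Q}\\
\Big|U_N(f)-\frac{\|f\|_{k+1}^{k+1}}{k+1}\Big|\le\eta\big(\|f\|_{H^{7/4}}^2+\|f\|_{k+1}^{k+1}\big)+C_\eta A.\label{U1}
\end{gather}
Moreover, for $M\ge N$ and $f,f'$ in a bounded subset of $\mathbb X$,
\begin{equation}\label{U2}
\E|U_M(f)-U_N(f')|\les N^{-\delta}+\|f-f'\|_{\mathbb X}.
\end{equation}
\end{lemma}

\begin{proof}
Expand $V_N(Y_{r_N}+\Theta_{r_N})$ in powers of $\Theta_{r_N}$. By the martingale property, the terms of degree at most two have expectation
\[
\E\int_0^{r_N}\Big(\jb{Y_r^{[k]}+F_r,J_r\theta_r}+\beta_r(0)\big(\jb{Y_r,\Theta_r}+\tfrac12\|\Theta_r\|_2^2\big)\Big)dr .
\]
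Complete the square in $\theta_r$, and put the terms which do not depend on the drift into $\mathfrak c_N$. Omitting the index $r$, and with $\Theta=h-Z$, what remains is $\frac12\|\ell\|_2^2$ plus
\begin{align*}
Q(h)={}&-\jb{\Xi,h}-\tfrac12\jb{\Lambda\Theta,\Theta}\\
&-b\jb{J^2Y^{[k]},\Theta}-kb\jb{J^2(Y^{[k-1]}\Theta),Y+\Theta}-\tfrac12b^2\|J(Y+\Theta)\|_2^2 .
\end{align*}
By \eqref{YZ}, the second line is at most $AK^{-1/2}(1+\|h\|_2^2)$ in absolute value, and $\|Z_r\|_{H^{1/2}}\le A$. Lemma \ref{LEM:obj}(i) then gives \eqref{Q}.

In the terms of degree at least three, substitute $\Theta=h-Z$. Up to a term independent of the drift, we obtain
\[
U_N(f)=\frac{\|f\|_{k+1}^{k+1}}{k+1}+\sum c_{a,i}\jb{O_N^{a,i},f^q},\qquad a\le k-2,\quad 1\le q=k+1-a-i\le k .
\]
Fix a small $\eps_1>0$. Let $\vartheta=\frac47(as+2\eps_1)<1$ and $\frac1p=\frac\vartheta2+\frac{q-\vartheta}{k+1}$. Since $\vartheta<s(a+i)$, we have $p>1$. Duality, the fractional Leibniz rule in $W^{as+2\eps_1,p}$, and interpolation give
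\[
|\jb{O,f_1\cdots f_q}|\les\|O\|_{\cC^{-as-\eps_1}}\sum_j\|f_j\|_{H^{7/4}}^\vartheta\|f_j\|_{k+1}^{1-\vartheta}\prod_{j'\ne j}\|f_{j'}\|_{k+1}.
\]
In view of Lemma \ref{LEM:obj}(ii), Young's inequality yields \eqref{U1}, and H\"older's inequality in $\Omega$ yields \eqref{U2}.
\end{proof}

Let $e_N=-\log\mathcal Z_N-\mathfrak c_N$. By Lemma \ref{LEM:Fol}, every drift satisfies
\begin{equation}\label{ent}
\Ent(\Law X_{r_N}\,|\,\rho_N)\le\cW_N(\theta)-e_N .
\end{equation}
Suppose that a probability measure has a bounded density $\phi$ with respect to $(\pi_N)_\#\mu$. Weight the Wiener measure by $\phi(Y_{r_N})$ and apply the second part of Lemma \ref{LEM:Fol}. We obtain a drift for which $X_{r_N}$ has the given law and equality holds in \eqref{ent}. We call it the \emph{F\"ollmer drift} of this measure. We always enlarge the probability space so that $B$ is defined for all modes and all $r$.

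\begin{lemma}\label{LEM:coer}
Every F\"ollmer drift satisfies $\E\sup_{r\le r_N}\|h_r\|_{H^{2-\eps}}^2\le C\cW_N(\theta)+C'$, with $C,C'$ independent of $N$ and of the drift.
\end{lemma}

\begin{proof}
The process $X_r-(\pi_{K/2}+(r-\lfloor r\rfloor)P_K)X_{r_N}$ is a Gaussian bridge in the shell $K$. Its law does not depend on $\phi$, and the same expression with $Y$ in place of $X$ has this law too. Hence $\|\pi_Lh_r\|_2\le\|h_{r_N}\|_2+AL^2$ for all $r$ and $L$. With $\|h\|_*=\sup_r\|h_r\|_{H^{2-\eps}}$, it follows that
\begin{equation}\label{low}
\sup_r\|h_r\|_{H^{3/2}}\les L^{3/2}(\|h_{r_N}\|_2+AL^2)+L^{-1/4}\|h\|_* .
\end{equation}
On the other hand, \eqref{hODE} gives $\|h\|_*\les\|\ell\|_{L^2_rL^2_x}+A(1+\sup_r\|h_r\|_2)$. Taking $L$ to be a large multiple of a power of $A$ in \eqref{low}, we find
\[
\|h\|_*\les\|\ell\|_{L^2_rL^2_x}+A(1+\|h_{r_N}\|_2).
\]
Let $\cE=\|\ell\|_{L^2_rL^2_x}^2+\|h_{r_N}\|_{k+1}^{k+1}$. Since $k+1>2$, we get $\|h\|_*^2\les\cE+A$. Using \eqref{low} once more in the same way, we bound the right-hand side of \eqref{Q} by $\eta\cE+C_\eta A$. With \eqref{U1}, this gives $\cW_N(\theta)\ge c\E\cE-C$.
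\end{proof}

\begin{lemma}\label{LEM:ext}
Let $\frac12\le N<M$. Every drift on $[0,r_N]$ extends to a drift on $[0,r_M]$ such that
\[
\Big(\int_{r_N}^{r_M}\|\ell_r\|_2^2dr\Big)^{1/2}+\sup_{r_N\le r\le r_M}\|h_r-h_{r_N}\|_{H^{7/4}}\le AN^{-1/8}(1+\|h_{r_N}\|_2).
\]
\end{lemma}

\begin{proof}
Let $E_r=\{\|Y_r^{[k-1]}\|_\infty\le K^3\}$. For $r>r_N$, define $\theta_r=-J_rY_r^{[k]}-\ind_{E_r}J_rF_r$. This amounts to the linear equation $\partial_rh_r=-\ind_{E_r}J_r^2F_r$, whose right-hand side is at most $CK^{-1}(\|h_r\|_2+A)$ in $L^2$. Gronwall's inequality gives $\|h_r\|_2\les\|h_{r_N}\|_2+A$. The bound on $h_r-h_{r_N}$ now follows from \eqref{hODE}. So does the bound on $\ell_r=\ind_{E_r^c}J_rF_r$, because $\ind_{E_r^c}\le AK^{-1/2}$ by \eqref{YZ}.
\end{proof}

\subsection{Proofs of Theorem \ref{THM:meas} and Proposition \ref{PROP:conc}}
Apply Lemma \ref{LEM:ext} starting from $r_{1/2}=0$. By Lemma \ref{LEM:var} and \eqref{ent}, we get $\sup_Ne_N<\infty$.

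\smallskip\noindent
\textbf{Step 1: Concentration of $\rho_N$.}
Suppose that the complement of $\pi_N(\cK+\mathcal B_R)$ has $\rho_N$-measure $p>0$. Condition $\rho_N$ on this set, and take the F\"ollmer drift of the conditioned measure. Then $\cW_N(\theta)=e_N+\log\frac1p$. Since $X_{r_N}=\pi_N(Y-Z)+h_{r_N}$, we must have $\|h_{r_N}\|_{H^{2-\eps}}>R$ on the event $\{Y-Z\in\cK\}$. Lemma \ref{LEM:coer} gives $R^2\les1+\log\frac1p$, which is the first claim of Proposition \ref{PROP:conc}.

In particular, we may take for $\cK$ a large ball of the norm $\sup_KK^{2-d/2-\eps}\|P_K\cdot\|_\infty$. By Bernstein's inequality, this norm is controlled by the $H^{2-\eps}$-norm. Therefore
\begin{equation}\label{mom}
\sup_N\int\Big(\sup_KK^{2-\frac d2-\eps}\|P_Ku\|_\infty\Big)^qd\rho_N(u)<\infty\qquad\text{for all }q<\infty .
\end{equation}

\smallskip\noindent
\textbf{Step 2: Higher integrability.}
Let $\theta^N$ be the F\"ollmer drift of $\rho_N$, so that $\cW_N(\theta^N)=e_N$. By Lemma \ref{LEM:coer}, $P_Kh_{r_N}$ is $O(K^{\eps-2})$ in $L^2(\Omega\times\T^d)$. By \eqref{mom} and \eqref{YZ}, it is $O(K^{s+\eps})$ in every $L^q(\Omega\times\T^d)$, $q<\infty$. Since $-2\cdot\frac2{k+1}+s\cdot\frac{k-1}{k+1}<0$, interpolation gives some $p>k+1$ with
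\begin{equation}\label{high}
\|P_Kh_{r_N}\|_{L^p(\Omega\times\T^d)}\les K^{-\delta}.
\end{equation}

\smallskip\noindent
\textbf{Step 3: Comparison of two truncations.}
Let $M>N$. Let $\theta$ be either $\theta^M$ or the extension of $\theta^N$ given by Lemma \ref{LEM:ext}. In both cases, $\E\sup_r\|h_r\|_{H^{3/2}}^2$ and $\|h_{r_N}\|_{\mathbb X}$ are bounded, and
\[
\|h_{r_M}-h_{r_N}\|_{\mathbb X}\les N^{-\delta}.
\]
For $\theta^M$, this follows from $h_{r_N}=\pi_Nh_{r_M}$, Lemma \ref{LEM:coer}, and \eqref{high}. For the extension, it follows from Lemmas \ref{LEM:coer} and \ref{LEM:ext} and \eqref{high}. By \eqref{Q} and \eqref{U2},
\[
\cW_M(\theta)-\cW_N(\theta)=\frac12\E\int_{r_N}^{r_M}\|\ell_r\|_2^2dr+O(N^{-\delta}).
\]
For the extension, this and \eqref{ent} give $e_M\le e_N+CN^{-\delta}$. For $\theta^M$, they then give
\[
\Ent\big((\pi_N)_\#\rho_M\,\big|\,\rho_N\big)\le\cW_N(\theta^M)-e_N\le e_M-e_N+CN^{-\delta}\les N^{-\delta}.
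\]
By Pinsker's inequality, $\|(\pi_N)_\#\rho_M-\rho_N\|_{\rm TV}\les N^{-\delta/2}$.

Thus, for each $L$, the measures $(\pi_L)_\#\rho_M$ converge in total variation as $M\to\infty$. The limits are consistent. They define a measure $\rho$ on sequences of Fourier coefficients which satisfies \eqref{TV}, and by \eqref{mom} it is carried by $H^\sigma$. Finally, $\cK+\mathcal B_R$ is compact in $H^\sigma$. Hence the sets $\{u\in H^\sigma:\pi_Nu\in\pi_N(\cK+\mathcal B_R)\}$ decrease to it, and the second claim of Proposition \ref{PROP:conc} follows from the first. \qed

\section{Almost sure global well-posedness and invariance}

In this section, we prove Theorem \ref{THM:main}. The measure $\vec\rho_N=\rho_N\otimes(\pi_N)_\#\mu_0$ is invariant under \eqref{NLBN}. Indeed, the generator is the sum of a Hamiltonian part and an Ornstein--Uhlenbeck part in the velocity, and both preserve $\vec\rho_N$; see \cite[Section 5]{CLL}. We first transfer Theorem \ref{THM:loc} to the Gibbs measures. We may assume that $-C_0<\sigma$.

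\begin{lemma}\label{LEM:trans}
Let $0<\tau\le\frac12$, and let $x$ be independent of $W$.

\noindent\textup{(i)} If $x$ has law $\vec\rho$, then $\Phi_\tau^N(x,W)$ converges in $\cH^{-C_0}$ with probability at least $1-C\tau^2$.

\noindent\textup{(ii)} If $x$ has law $\vec\rho_N$, then $\PP(\|\Phi_\tau^N(x,W)-x\|_{\cH^{-C_0}}>\tau^\alpha)\le C\tau^2$, uniformly in $N$.
\end{lemma}

\begin{proof}
Call $(\varphi,u_1,W)$ good if the conclusion of Theorem \ref{THM:loc} holds with $\varphi$ in place of $Y-Z$. This is a Borel condition, because each $\Phi^N$ is continuous. The triple $(Y-Z,u_1,W)$ is good with probability $1-O(\tau^2)$. By Fubini's theorem, Markov's inequality, and inner regularity, there is a compact set $\cK$ with $\PP(Y-Z\in\cK)\ge\frac12$ such that, for each $\varphi\in\cK$, the triple $(\varphi,u_1,W)$ is good with probability at least $1-C\tau^2$. Now apply Proposition \ref{PROP:conc} with $R=\tau^{-\alpha}$.
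\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:main}]
Write $\vec u_N(t)=\Phi_t^N(x,W)$, where $x$ has law $\vec\rho$. By \eqref{TV}, the law of $\vec u_N$ is within $O(N^{-\delta})$, in total variation, of the law of the stationary solution of \eqref{NLBN}.

\smallskip\noindent
\textbf{Step 1: Tightness.}
Let $\sigma<\sigma'<2-\frac d2$. By \eqref{mom}, the stationary solution has bounded moments in $\cH^{\sigma'}$ at each time. We interpolate this with Lemma \ref{LEM:trans}(ii). For some $\alpha'>0$, an increment over a time $\tau$ then exceeds $\tau^{\alpha'}$ in $\cH^\sigma$ with probability $O(\tau^2)$. These probabilities are summable over all dyadic subintervals of $[0,T]$. Chaining and the Arzel\`a--Ascoli theorem show that the stationary solutions are tight in $C([0,T];\cH^\sigma)$. Hence so are the $\vec u_N$.

\smallskip\noindent
\textbf{Step 2: Convergence.}
Following the idea of Gy\"ongy and Krylov \cite{GK}, let $(\vec u,\vec u\,',W)$ be any limit in law of $(\vec u_N,\vec u_{N'},W)$ along sequences $N,N'\to\infty$. It suffices to show that $\vec u=\vec u\,'$ almost surely, since $\vec u_N$ is then Cauchy in probability. We know that $\vec u(0)=\vec u\,'(0)$.

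Fix $0<t\le T$, a large integer $q$, and $\eta>0$, and put $\tau=t/q$. By Lemma \ref{LEM:trans}(i), there is $M$ such that
\[
\PP\big(\|\Phi_\tau^N(x,W)-\Phi_\tau^M(x,W)\|_{\cH^{-C_0}}>\eta\big)\le2C\tau^2\qquad\text{for all }N\ge M .
\]
This event depends only on $(\pi_Nx,W)$. By \eqref{TV} and the invariance of $\vec\rho_N$, the law of this pair is within $O(N^{-\delta})$ of the law of $(\vec u_N(j\tau),W^{j\tau})$. Thus, for $0\le j<q$,
\[
\PP\big(\|\vec u_N((j+1)\tau)-\Phi_\tau^M(\vec u_N(j\tau),W^{j\tau})\|_{\cH^{-C_0}}>\eta\big)\le2C\tau^2+O(N^{-\delta}).
\]
The map $\Phi^M_\tau$ is continuous. So the same bound, without the last term, holds for $\vec u$ and for $\vec u\,'$. Comparing the two and letting $\eta\to0$, we obtain
\[
\PP\big(\vec u(j\tau)=\vec u\,'(j\tau),\ \ \vec u((j+1)\tau)\ne\vec u\,'((j+1)\tau)\big)\le4C\tau^2 .
\]
Summing over $j$ gives $\PP(\vec u(t)\ne\vec u\,'(t))\le4Ct^2/q$. We let $q\to\infty$ and use the continuity of the paths to conclude that $\vec u=\vec u\,'$.

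\smallskip\noindent
\textbf{Step 3: Invariance and the flow property.}
The law of $\vec u_N(t)$ is within $O(N^{-\delta})$ of $(\pi_N)_\#\vec\rho$. Hence $\Phi_t(x,W)$ has law $\vec\rho$. In the same way, for $N\ge M$,
\begin{align*}
&\PP\big(\|\vec u_N(t+t')-\Phi^M_{t'}(\vec u_N(t),W^t)\|_{\cH^\sigma}>\eta\big)\\
&\qquad\le\PP\big(\|\Phi^N_{t'}(x,W)-\Phi^M_{t'}(x,W)\|_{\cH^\sigma}>\eta\big)+O(N^{-\delta}).
\end{align*}
Let $N\to\infty$ and then $M\to\infty$. Since $(\Phi_t(x,W),W^t)$ has the same law as $(x,W)$, we obtain \eqref{flow}.
\end{proof}

\end{document}
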